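\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\pal}{\partial}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Twisted periods and stability conditions]
{On twisted periods and stability conditions for the local projective plane}
\author{Claude}
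\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove Bridgeland's conjecture that twisted periods identify stability
conditions on the canonical bundle of $\PP^2$ with a dense open part of the
analytically continued quantum cohomology of $\PP^2$. We also show that the
inverse of the twisted period mapping, taken on the branch prescribed by mirror
symmetry, is ramified inside the first chamber of the stability space. Related
obstructions are obtained for the derived category of the plane and for the
canonical bundles of all projective spaces of dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry attaches two complex manifolds to a Fano variety. One is the
Frobenius manifold of its quantum cohomology, continued analytically beyond the
domain of convergence of the Gromov--Witten potential. The other is the space of
stability conditions on its derived category. Their chambers are labelled by the
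same mutations of exceptional collections, and it has long been expected that
the manifolds themselves essentially coincide \cite{br09}. When the variety is
replaced by the total space of its canonical bundle, the Frobenius manifold
should be replaced by its almost dual in the sense of Dubrovin \cite{du04}, and
the central charges should become the twisted periods.

For the projective plane this expectation was made into a precise conjecture by
Bridgeland \cite{br06}. Bayer and Macr\`\i\ \cite{bm} confirmed its prediction
along the curve of small quantum cohomology. Analogous statements hold for
singularities of type $A$ \cite{bqs, ik, hkk}; see also \cite{iq}. To our
knowledge the conjecture itself has remained open.

We prove that it is false, in two independent ways. First, no map matching the
central charges with the twisted periods has dense image, although density is
part of the conjecture. Second, the identification given by mirror symmetry near
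the orbifold point does not extend over the chamber containing this point. So
the conjecture also fails when density is replaced by compatibility with the
mirror map.

The argument rests on one feature of almost duality. The equations for the
twisted periods can be written in terms of the second derivatives of the
potential and their differentials. For this reason they survive at the singular
point of the potential of $\PP^2$, where the quantum product blows up. The
twisted period mapping has a fold there. We locate the fold relative to the
chambers by following a real branch of the discriminant; no numerical estimates
are needed.

Section \ref{s2} collects the definitions and states the conjecture. The fold is
constructed in Section \ref{s3}. Section \ref{s4} contains the main results,
Theorems \ref{chamber} and \ref{dense}. In Section \ref{s5} we treat the derived
category of the plane itself, and then the canonical bundles of a class of Fano
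manifolds that includes $\PP^d$ for every $d\geq 2$.

\section{A short reminder on twisted periods and stability conditions}\label{s2}

\subsection{Almost duality, homogeneous periods, and analytic continuation}

Our references here are \cite{du99, du04}. Consider an $n$-dimensional Frobenius
manifold of charge $d$ with flat coordinates $t_\alpha$, unity $e=\pal_0$ and
Euler vector field $E$. Let $\U$ be the operator of multiplication by $E$, and
put $\V=\frac{2-d}{2}-\nabla E$. With respect to the flat metric $\U$ is
symmetric and $\V$ is skew-symmetric. Define a matrix-valued one-form $\CC$ by
$\CC(a)b=a\cdot b$. Its entries are constant linear combinations of the
differentials of the second derivatives of the potential.

Where the eigenvalues $u_0,\dots,u_{n-1}$ of $\U$ are distinct, they are local
coordinates, called canonical. One has $e=\sum\pal/\pal u_i$ and
$E=\sum u_i\,\pal/\pal u_i$, and the spectral projectors $\pi_i$ of $\U$ satisfy
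\begin{equation}\label{proj}
\CC\,\pi_i=\pi_i\,\CC=\pi_i\,du_i .
\end{equation}

Off the discriminant $\Sigma=\{\det\U=0\}$ there is the almost dual product
$a*b=E^{-1}\cdot a\cdot b$. The flat functions of the associated pencil of
connections are the {\it twisted periods}. By \cite[Section 3]{du04}, a function
$p$ is a twisted period with parameter $\nu$ when the row $\xi=(\pal_\alpha p)$
solves the integrable system
\begin{equation}\label{tw}
d\xi=\xi\,\Lambda\,\CC\,\U^{-1},\qquad \Lambda=\V+\nu-\tfrac12 .
\end{equation}
Every solution of (\ref{tw}) is locally a gradient. The value corresponding to a
Calabi--Yau manifold of dimension $d+1$ is
$$
\nu=\frac{d-1}{2},\qquad \Lambda=-\nabla E ,
$$
and we fix it from now on. Since $E=\U e$, equation (\ref{tw}) then shows that
$Ep=\xi(E)$ is constant.

\medskip
{\bf Definition 1.} A twisted period $p$ is {\it homogeneous} if $Ep=0$.
\medskip

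The homogeneous periods form an $n$-dimensional space $\mathcal P$ containing
the constants. Evaluating them gives the {\it twisted period mapping} $W$ with
values in the affine space
$$
\Aff=\{w\in{\mathcal P}^*\ :\ w(1)=1\}.
$$
The differentials of the homogeneous periods span the annihilator of $E$. Hence
$W$ is a local biholomorphism on any hypersurface transversal to $E$.

A germ of a Frobenius manifold with distinct canonical coordinates continues
meromorphically to the universal covering of the space of ordered $n$-tuples of
distinct points in $\C$. Let $\N$ be the dense open subset on which the
continued Frobenius structure is regular. Take the preimage of $\N$ in the
universal covering of the space of $n$-tuples of distinct points in $\C^*$, and
divide it by the flow of $E$. We denote the result by $\M$. The twisted period
mapping continues to a local biholomorphism
$$
W:\M\to\Aff .
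$$

\subsection{Chambers of the stability space and Bridgeland's conjecture}

We need little from the general theory \cite{br07}. The stability conditions on
a triangulated category, satisfying the support property with respect to a
lattice $K$, form a complex manifold. The central charge $Z$ maps it locally
biholomorphically to $\Hom(K,\C)$. The action of $GL_2^+(\R)$ on $\C=\R^2$ lifts
to an action of its universal covering on this manifold.

For a Fano manifold $Y$ let ${\mathcal D}_Y$ be the bounded derived category of
coherent sheaves on the canonical bundle of $Y$ with support on the zero
section. A stability condition on ${\mathcal D}_Y$ is {\it normalized} if
$Z({\mathcal O}_x)=1$ for the points $x\in Y$. The normalization in \cite{br06}
is $Z({\mathcal O}_x)=i$; we have rotated all central charges by a right angle.

Let $Y=\PP^2$. Bridgeland \cite{br06} describes an open set $\Stab^0_n$ of
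normalized stability conditions, divided into regions labelled by the elements
of the affine braid group. The interiors of these regions will be called
{\it chambers}. Their union is dense in $\Stab^0_n$. Each chamber is mapped by
$Z$ isomorphically onto a tube
\begin{equation}\label{tube}
\{Z\ :\ Z({\mathcal O}_x)=1,\quad \re Z(S_k)>0,\ k=0,1,2\},
\end{equation}
where $S_0,S_1,S_2$ are the simple objects of the corresponding heart. For the
{\it principal} chamber these are the fractional branes of the orbifold
$\C^3/{\mathbb Z}_3$, whose classes add up to $[{\mathcal O}_x]$. In the
coordinates $p_k=Z(S_k)$ the principal chamber is
$$
\T_0=\{(p_0,p_1,p_2)\ :\ p_0+p_1+p_2=1,\quad \re p_k>0\}.
$$
Its centre is $w_o=(\frac13,\frac13,\frac13)$.

Now let $\M$ be built from the quantum cohomology of $\PP^2$, and let $o\in\M$
be the origin $t=0$. The spherical twist in the fractional brane $S_k$
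corresponds to the monodromy around $u_k=0$. It changes every central charge by
a multiple of $Z(S_k)$. Thus $p_k$ corresponds to a homogeneous period by whose
multiples this monodromy changes the other periods, and the condition
$\sum p_k=1$ fixes the scalar factors. We write these periods down in Lemma
\ref{basis}. They identify $\Aff$ with the plane of normalized central charges,
and $W(o)=w_o$.

\medskip
{\bf Conjecture} (Bridgeland \cite[Section 1]{br06}). {\it There is an
isomorphism $\Psi$ of $\Stab^0_n$ onto a dense open subset of $\M$ such that
$W\circ\Psi=Z$.}
\medskip

Mirror symmetry also tells which branch of $W^{-1}$ to take. The point $o$ is
the orbifold point of the mirror family, and it corresponds to the centre of the
principal chamber \cite{dg, br06, bm}.

\section{Quantum cohomology of the plane and its fold}\label{s3}

In the coordinates $t_0,t_1,t_2$ attached to the classes of the plane, a line
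and a point, the potential \cite{km} is
$$
F=\frac12\,(t_0^2t_2+t_0t_1^2)+\frac{\Phi(x)}{t_2},\qquad
\Phi(x)=\sum_{k\geq1}\frac{N_k}{(3k-1)!}\,e^{kx},\qquad e^x=t_2^3e^{t_1}.
$$
Here $N_k>0$ counts rational curves of degree $k$ through $3k-1$ points, and
$N_1=1$. We have $d=2$ and
$$
E=t_0\pal_0+3\pal_1-t_2\pal_2,\qquad \Lambda=\V={\rm diag}\,(-1,0,1).
$$
As a power series in $e^{x/3}$ the function $\Phi$ has a positive radius of
convergence $\tau$ \cite{di}. The associativity equation reads
\begin{equation}\label{wdvv}
D\,\Phi'''=P,
\end{equation}
where
$$
D=27+2\Phi'-3\Phi'',\qquad P=6\Phi-33\Phi'+54\Phi''+(\Phi'')^2 .
$$

The singularity described in the next lemma was found by Di Francesco and
Itzykson \cite{di}; see also \cite{zi, gt}. Guzzetti \cite{gu} interpreted it as
a singularity of the passage from canonical to flat coordinates. We include a
short proof of what we need.

\begin{lemma}\label{sing}
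The radius $\tau$ is finite. After the substitution $e^{x/3}=\tau-r^2$ the
functions $\Phi,\Phi',\Phi''$ extend holomorphically in $r$ to a neighbourhood
$\Omega$ of the segment $[0,\sqrt\tau]$. One has $D>0$ for
$0<r\leq\sqrt\tau$. At $r=0$
$$
D=0,\qquad \pal_r\Phi=\pal_r\Phi'=0,\qquad \pal_r\Phi''\neq0 .
$$
In particular the zero of $D$ is simple.
\end{lemma}

\begin{proof}
For real $x<x_*=3\log\tau$ we have $0<\Phi\leq\Phi'\leq\Phi''\leq\Phi'''$. So
$P>0$, and (\ref{wdvv}) gives $D>0$. This implies $\Phi''<27$. Since
$\Phi''\geq e^x/2$, the number $x_*$ is finite. The increasing functions
$\Phi,\Phi',\Phi''$ have finite limits at $x_*$, and the limit of $P$ is
positive.

Take $A=\Phi''$ as the independent variable. Then
$$
\frac{dx}{dA}=\frac DP,\qquad \frac{d\Phi}{dA}=\frac{\Phi'D}{P},\qquad
\frac{d\Phi'}{dA}=\frac{AD}{P}.
$$
This system is regular at the limit point. Hence $x,\Phi,\Phi'$ are holomorphic
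in $A$ near the limit value $A_*$. If $D$ did not vanish there, $\Phi$ would be
holomorphic in $x$ at $x_*$. This contradicts Pringsheim's theorem on series
with nonnegative coefficients. So $D=0$ and $dD/dA=-3$ at $A_*$, and
$$
x_*-x=\frac{3}{2P(A_*)}\,(A-A_*)^2+\dots .
$$
Thus $A-A_*$ is a holomorphic function of $r$ with a simple zero at $r=0$. All
the assertions follow.
\end{proof}

We take $\Omega$ simply connected and shrink it when necessary. The functions in
the lemma are real for real $r$.

\medskip
{\bf Definition 2.} Let $\widehat M=\C^2\times\Omega$, with coordinates
$(t_0,t_1,r)$, and put
$$
t_2=e^{-t_1/3}(\tau-r^2).
$$
The hypersurface $r=0$ will be called the {\it fold}.
\medskip

The field $E$ lifts to $\widehat M$, with $Er=0$. Each of its trajectories meets
the surface $X=\{t_1=0\}$ exactly once. The origin $o$ is the point $t_0=0$,
$r=\sqrt\tau$ of $X$.

The second derivatives of $F$ are holomorphic on $\widehat M$. So the form $\CC$
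is holomorphic there, and so is
$$
\U=\begin{pmatrix} t_0&B/t_2^2&C/t_2^3\\ 3&t_0+A/t_2&B/t_2^2\\
-t_2&3&t_0\end{pmatrix},
$$
where
$$
A=\Phi'',\qquad B=6\Phi''-2\Phi',\qquad C=27\Phi''-27\Phi'+6\Phi .
$$
Therefore {\it the system \eqref{tw} is regular on $\widehat M\setminus\Sigma$,
including the points of the fold.} The homogeneous periods continue along all
paths in $X\setminus\Sigma$ by the formula $dp=\sum\xi_\alpha dt_\alpha$.

Let $X'\subset X$ be the set of points off the fold at which the eigenvalues of
$\U$ are distinct and nonzero. It is the complement of an analytic curve. A path
in $X'$ starting at $o$ identifies a neighbourhood of its end point with an open
subset of $\M$, compatibly with $W$. We say that the points of this
neighbourhood, with the resulting branch of $W$, {\it represent} points of $\M$.

For $0\leq r<\sqrt\tau$ the numbers $A,B,C$ are positive, and
\begin{equation}\label{D}
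D=3(A+9)-B .
\end{equation}
Put $v=t_0t_2$. For $t_2\neq0$ and $\Delta={\rm diag}\,(1,t_2,t_2^2)$ we have
\begin{equation}\label{Ut}
\widetilde\U:=t_2\,\Delta^{-1}\U\Delta=
\begin{pmatrix} v&B&C\\ 3&v+A&B\\ -1&3&v\end{pmatrix},
\end{equation}
\begin{equation}\label{det}
\det\widetilde\U=(v+A+9)(v^2+C)-(3v+B)^2 .
\end{equation}
We will also use the identity
\begin{equation}\label{row}
(0,\,t_2,\,3)\,\U=\bigl(0,\ v+A+9,\ (3v+B)/t_2\bigr).
\end{equation}

Call a point of the fold in $X$ {\it ordinary} if $\det\U\neq0$ and
$\tr\U\neq0$ there. All but finitely many points of the fold in $X$ are
ordinary.

\begin{prop}\label{fold}
Near an ordinary point every branch of $W$ on $X$ is a two-sheeted covering
branched along the fold. The image of the fold is a smooth curve, no open piece
of which lies on a straight line.
\end{prop}

\begin{proof}
The gradient of a homogeneous period satisfies
\begin{equation}\label{hom}
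t_0\xi_0+3\xi_1-t_2\xi_2=0 .
\end{equation}
So it is determined by the values of $\xi_0,\xi_2$ at one point. On $X$ we have
$dp=\xi_0\,dt_0-2r\,\xi_2\,dr$. Hence the Jacobian of $W$ is $r$ times a
nonvanishing function. On the fold the kernel of $dW$ is spanned by $\pal_r$,
which is transversal to the fold. Such a map has the form $(a,b)\mapsto(a,b^2)$
in suitable local coordinates.

Suppose that a homogeneous period is constant on a piece of the fold. Then
$\xi_0=0$ there, and (\ref{hom}) gives $\xi=c(t_0)\,(0,t_2,3)$. By (\ref{row}),
the middle component of the equation $\pal_0\xi\;\U=\xi\,\V$ is
$c'\,(v+A+9)=0$. So $c'=0$, and the last component gives $c=0$. Thus the period
is constant everywhere, which proves the second assertion.
\end{proof}

The next lemma says that a section of $W$ can never reach the fold.

\begin{lemma}\label{obstr}
Let $\T\subset\Aff$ be open and let $\Psi:\T\to\M$ be a continuous map with
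$W\circ\Psi={\rm id}$. Let $\gamma$ be a path in $X\setminus\Sigma$ whose
initial point represents a point of $\Psi(\T)$. Suppose that the continuation of
$W$ along $\gamma$ takes values in $\T$. Then $\gamma$ does not end at an
ordinary point of the fold.
\end{lemma}

\begin{proof}
The function
$$
\varphi=\frac{(\tr\U)^3}{\det\U}=\frac{(u_0+u_1+u_2)^3}{u_0u_1u_2}
$$
is holomorphic both on $\M$ and on $X\setminus\Sigma$. The map $\Psi$ is
holomorphic, since $W$ is a local biholomorphism on $\M$. Near the initial point
of $\gamma$ we have
$$
\varphi=(\varphi\circ\Psi)\circ W .
$$
Both sides continue analytically along $\gamma$. If $\gamma$ ends on the fold,
then $\pal_rW=0$ at its end point, and so $\pal_r\varphi=0$ there.

Let us compute this derivative, using $\widetilde\U$ in place of $\U$. Put
$b=v+A+9$. On the fold $3v+B=3b$ by (\ref{D}). By Lemma \ref{sing} we also have
$\pal_rv=0$ and $\pal_r(A,B,C)=(1,6,27)\,\pal_rA$ there. So (\ref{det}) gives
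$$
\det\widetilde\U=b\,(v^2+C-9b),\qquad
\pal_r\det\widetilde\U=(v^2+C-9b)\,\pal_rA .
$$
Since $\tr\widetilde\U=3v+A$, at an ordinary point
$$
\pal_r\log\varphi=\left(\frac3{3v+A}-\frac1b\right)\pal_rA
=\frac{2A+27}{b\,(3v+A)}\;\pal_rA\neq0 .
$$
Hence the end point is not an ordinary point of the fold.
\end{proof}

\section{Twisted period mapping over the chambers}\label{s4}

We begin with the periods $p_k$. On the line $t_1=t_2=0$ they are the familiar
periods of the mirror family \cite{agm, dg}. On this line
$$
\U=\begin{pmatrix} t_0&0&3\\ 3&t_0&0\\ 0&3&t_0\end{pmatrix},
$$
with the eigenvalues $u_k=t_0+3\omega^{-k}$, where $\omega=e^{2\pi i/3}$. By the
{\it variation} of a solution of (\ref{tw}) around a branch of $\Sigma$ we mean
its increment under continuation along a small loop.

\begin{lemma}\label{basis}
There is a homogeneous period $p_0$ with the following properties. On the line
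$t_1=t_2=0$ it is holomorphic at $t_0=-3$, and it increases from $0$ to
$\frac13$ on $[-3,0]$ with positive derivative. Its gradient spans the
variations around $u_0=0$ of the gradients of homogeneous periods. The germs at
$o\in X$
$$
p_k(t_0,t_2)=p_0(\omega^kt_0,\,\omega^{-k}t_2),\qquad k=0,1,2,
$$
form a basis of $\mathcal P$, and $p_0+p_1+p_2=1$. Along any real path in
$X\setminus\Sigma$ starting at $o$ the period $p_0$ is real, and
\begin{equation}\label{real}
\re p_1=\re p_2=\frac{1-p_0}{2}.
\end{equation}
\end{lemma}

\begin{proof}
On the line, with a prime denoting $\pal_0$, the system (\ref{tw}) is
$$
t_0\xi_0'+3\xi_1'=-\xi_0,\qquad t_0\xi_1'+3\xi_2'=0,\qquad
3\xi_0'+t_0\xi_2'=\xi_2 .
$$
Put $y=\xi_0$. For a homogeneous period $\xi_1=-t_0y/3$, and hence
$\xi_2=3y'+t_0^2(t_0y)'/9$. The gradients of homogeneous periods therefore
correspond bijectively to the solutions of
\begin{equation}\label{ode}
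\bigl((27+t_0^3)\,y'\bigr)'=-t_0\,y .
\end{equation}
Both exponents at $t_0=-3$ are zero. So there is a real holomorphic solution $y$
with $y(-3)>0$, and it spans the variations of all solutions. As long as $y$ is
positive on $(-3,0)$, equation (\ref{ode}) shows that $(27+t_0^3)y'$ increases
from zero. Hence $y>0$ and $y'>0$ on $(-3,0]$. Rescale $y$ so that its integral
over $[-3,0]$ is $\frac13$. Define $p_0$ as the homogeneous period equal to
$\int_{-3}^{t_0}y$ on the line.

The translation of $t_1$ by $2\pi i$ preserves the system (\ref{tw}) and the
field $E$. On the space of trajectories of $E$ it generates the rotations
\begin{equation}\label{rot}
(t_0,t_2)\mapsto(\omega^kt_0,\,\omega^{-k}t_2).
\end{equation}
So all the $p_k$ are homogeneous periods. We have $p_k(o)=\frac13$ and
$$
dp_k(o)=\omega^k\,y(0)\,dt_0+3\,\omega^{-k}\,y'(0)\,dt_2 .
$$
A homogeneous period is determined by its value and differential at $o$. It
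follows that the $p_k$ form a basis and add up to $1$. Finally, the system and
the initial data of $p_0$ are real. So $p_0$ is real and $p_2=\overline{p_1}$
along real paths, which gives (\ref{real}).
\end{proof}

\begin{theorem}\label{chamber}
There is no continuous map $\Psi:\T_0\to\M$ such that $W\circ\Psi={\rm id}$ and
$\Psi(w_o)=o$.
\end{theorem}

By Lemma \ref{obstr} it is enough to join $o$ to an ordinary point of the fold
by a path on which all the $\re p_k$ are positive. Our path will run close to a
real branch of the discriminant. On that branch $p_0=0$, so (\ref{real}) keeps
the other two real parts near $\frac12$. We first construct the branch.

\begin{lemma}\label{eigen}
For $0\leq r\leq\sqrt\tau$ the largest real eigenvalue $\lambda(r)$ of $\U$ at
the point $t_0=0$ of $X$ is simple and depends continuously on $r$. One has
$\lambda(\sqrt\tau)=3$. At $r=0$ one has $t_2\lambda=B/3=A+9$.
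\end{lemma}

\begin{proof}
Let $t_2>0$. By (\ref{det}), the real eigenvalues of $\widetilde\U$ at $v=0$ are
the real zeros, with the same multiplicities, of
$$
g(\mu)=\mu-A-9+\frac{(3\mu-B)^2}{\mu^2+C}.
$$
For $\mu\geq B/3$ the function $(3\mu-B)/\sqrt{\mu^2+C}$ is nonnegative and
increasing. So $g'\geq1$ on this half-line. Moreover $g(B/3)=-D/3\leq0$. Hence
the half-line contains exactly one zero of $g$. It is simple, it is continuous
in $r$, and it equals $B/3$ when $D=0$. For small $t_2$ the eigenvalues of $\U$
are close to $3,3\omega,3\omega^2$, so the only real one tends to $3$.
\end{proof}

Thus $\lambda$ extends holomorphically to $\Omega$. Put $s=t_0+\lambda(r)$; this
is the continuation of $u_0$. We use $(s,r)$ as coordinates on $X$, and we work
in a thin product neighbourhood $V$ of the arc
$$
s=0,\qquad 0\leq r\leq\sqrt\tau .
$$
In $V$ the discriminant is given by $s=0$. We continue the periods into $V$
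along the segment $r=\sqrt\tau$, $0<s\leq3$.

\begin{lemma}\label{arc}
On $V$ one has $p_0=s\,h(s,r)$, where $h$ is holomorphic and is real at real
points. The function $h(0,r)$ is positive for $0<r\leq\sqrt\tau$ and has a
simple zero at $r=0$. The periods $p_1,p_2$ extend continuously to $s=0$ in the
sector $|\arg s|\leq\pi$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be the spectral projector of $\U$ for the simple eigenvalue $s$. It
is holomorphic on $V$. The identity (\ref{proj}) for $\pi_0$ holds near $t_2=0$,
and hence on all of $V$. So the system takes the form
$$
d\xi=\xi\left(\V\pi_0\,\frac{ds}{s}+\text{holomorphic}\right).
$$
Since $\pi_0$ is symmetric of rank one and $\V$ is skew-symmetric,
$\pi_0\V\pi_0=0$. The residue therefore has square zero. Near any point of
$s=0$ there is then a fundamental matrix $(1+R\log s)\,G$, where $R$ is
constant, $R^2=0$, and $G$ is holomorphic and invertible.Comparing residues gives $RG=G\,\V\pi_0$ on $s=0$. In particular all gradients
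are $O(|\log s|)$ in the sector. This proves the last assertion.

By Lemma \ref{basis} the gradient $\xi$ of $p_0$ is a variation. Locally it is
of the form $cRG$ with a constant row $c$, and $cR\neq0$. So it is holomorphic
on $V$, it vanishes nowhere, and $\xi=\xi\pi_0$ on $s=0$. At the points of $s=0$
it follows that
$$
dp_0=\xi\,\CC\,e=\xi\,\pi_0\,\CC\,e=\xi_0\,ds .
$$
Hence $p_0$ is constant on $s=0$, and the constant is zero by Lemma
\ref{basis}. We obtain $p_0=s\,h$ with $h(0,r)=\xi_0$.

On $s=0$ we have $\xi\,\U=0$. For $t_2\neq0$ the nonzero row
$(\ell_0,\ell_1,\ell_2)=\xi\Delta$ is thus annihilated by the matrix
(\ref{Ut}), and $\ell_0=\xi_0$. The first column gives
$\ell_2=v\ell_0+3\ell_1$. The other two columns then give
\begin{align}
(3v+B)\,\ell_0+(v+A+9)\,\ell_1&=0,\label{l1}\\
(v^2+C)\,\ell_0+(3v+B)\,\ell_1&=0.\label{l2}
\end{align}
For $0\leq r<\sqrt\tau$ we have $v^2+C>0$, so (\ref{l2}) shows that
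$\ell_1\neq0$. Subtracting (\ref{l2}) from three times (\ref{l1}) and using
(\ref{D}), we get
\begin{equation}\label{l3}
D\,\ell_1=(v^2+C-9v-3B)\,\ell_0 .
\end{equation}
Hence $\ell_0\neq0$ for $0<r<\sqrt\tau$. As $h(0,\sqrt\tau)=y(-3)>0$, the
function $h(0,r)$ is positive for $0<r\leq\sqrt\tau$. At $r=0$ Lemma \ref{eigen}
gives $3v+B=0$, so $\ell_0=0$ by (\ref{l2}). By (\ref{l3}) this zero is simple,
because the zero of $D$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chamber}]
Let $q$ be the point $s=r=0$. By Lemma \ref{arc} the functions $(s,h)$ are local
coordinates at $q$, in which the real points are given by real values. In these
coordinates $p_0=sh$. By (\ref{real}) the limits of $\re p_1$ and $\re p_2$ at
$q$ equal $\frac12$. Choose a bidisc
$$
Q=\{|s|<\delta,\ |h|<\delta\}\subset V
$$
such that $\re p_1$ and $\re p_2$ are positive on $Q$ for $s\neq0$,
$|\arg s|\leq\pi$. We may assume that all points of the fold in $Q$ other than
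$q$ are ordinary.

The restriction of $p_0$ to the fold is a holomorphic function of $s$ that
vanishes at $q$. It is not constant, by Proposition \ref{fold}. Since it is an
open map, the fold contains a point $(s_*,h_*)\in Q$ with $s_*h_*>0$. Write
$s_*=|s_*|e^{i\theta_*}$ with $|\theta_*|\leq\pi$. Then
$h_*=|h_*|e^{-i\theta_*}$.

Fix $r_0>0$ so small that the point $s=0$, $r=r_0$ lies in $Q$. By Lemma
\ref{arc}, for small $s_0>0$ we have $0<p_0<1$ on the segment $s=s_0$,
$r_0\leq r\leq\sqrt\tau$, and the end $r=r_0$ of this segment lies in $Q$.
Consider the path made of the following four pieces.
\begin{enumerate}
\item From $o$, along $r=\sqrt\tau$, decrease $s$ from $3$ to $s_0$.
\item Along $s=s_0$, decrease $r$ from $\sqrt\tau$ to $r_0$.
\item Inside the real quadrant $0<s,h<\delta$, go to the point $s=|s_*|$,
$h=|h_*|$.
\item Follow the arc $s=|s_*|e^{i\theta}$, $h=|h_*|e^{-i\theta}$ from
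$\theta=0$ to $\theta=\theta_*$.
\end{enumerate}
This path avoids $\Sigma$. On the first two pieces $0<p_0<1$, and (\ref{real})
shows that $W\in\T_0$. On the last two pieces $p_0=sh>0$, and $W\in\T_0$ by the
choice of $Q$. The path ends at an ordinary point of the fold. By Lemma
\ref{obstr} the map $\Psi$ cannot exist.
\end{proof}

We turn to the question of density. Here no base point has to be prescribed.

\begin{theorem}\label{dense}
There is a nonempty open subset $O\subset\M$ which is disjoint from the image of
every continuous map $\Psi:\Stab^0_n\to\M$ with $W\circ\Psi=Z$. This holds for
any affine identification of $\Aff$ with the plane of normalized central
charges.
\end{theorem}

\begin{proof}
Use the central charges of two fractional branes as coordinates on $\Aff$. Each
tube (\ref{tube}) is then invariant under translations by $i\R^2$.

Fix a small ball $U\subset X$ around an ordinary point of the fold, such that
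$U$ misses $\Sigma$ and all points of the fold in $U$ are ordinary. Join $o$ to
$U$ by a path in $X'$. This determines a branch of $W$ on $U$. By Proposition
\ref{fold} the slope of the branch curve $\mathcal B$ of $W$ is a nonconstant
meromorphic function. So there is a point $q\in U$ of the fold at whose image
the slope is not real. At this image the map $\re:{\mathcal B}\to\R^2$ is a
local diffeomorphism.

Consequently, for every $m\in U$ close enough to $q$ there is a point
$w\in\mathcal B$ close to $W(q)$ with $\re w=\re W(m)$. Near $q$ the map $W$ is
a branched double covering. So the segment from $W(m)$ to $w$ lifts to a path
$\gamma_m$ in $U$ that goes from $m$ to the fold. Let $O\subset\M$ be
represented by a small open set of such points $m\in X'$, with the chosen branch
of $W$.

Suppose that the image of $\Psi$ meets $O$. The chambers are dense, so the image
of some chamber contains a point represented by one of these $m$. Identify this
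chamber with its tube $\T$. The segment from $W(m)$ to $w$ has constant real
part, so it lies in $\T$. The path $\gamma_m$ now contradicts Lemma \ref{obstr}.
\end{proof}

\begin{cor}
Bridgeland's conjecture is false. It remains false if injectivity and density
are dropped and replaced by either of the following requirements:
\begin{enumerate}
\item $\Psi$ takes the centre of the principal chamber to the orbifold point
$o$;
\item on the principal chamber, $\Psi$ intertwines the cyclic permutations of
the fractional branes with the rotations \eqref{rot}.
\end{enumerate}
\end{cor}

\begin{proof}
In view of the two theorems it remains to see that (2) implies (1). By
construction $\M$ is an open subset of the Teichm\"uller space of the sphere
with the five marked points $0,\infty,u_0,u_1,u_2$. The rotations (\ref{rot})
extend to mapping classes, and $o$ is an isolated fixed point of the nontrivial
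ones. The fixed set of a mapping class is connected, by the uniqueness of
Teichm\"uller geodesics. So $o$ is the only fixed point, and (2) forces
$\Psi(w_o)=o$.
\end{proof}

{\bf Remark 1.} The proof of Theorem \ref{chamber} uses nothing about $\M$
except the function $\varphi$. It shows that the germ of $\varphi\circ W^{-1}$
at $w_o$ has no holomorphic extension to $\T_0$. So the obstruction is not
removed by adding to $\M$ the points where the Frobenius structure degenerates
or where canonical coordinates coalesce. Nor is it removed by enlarging
$\Stab^0_n$. We do not rule out a map with non-dense image on a branch of
$W^{-1}$ unrelated to the mirror map.

\section{Further applications}\label{s5}

\subsection{Deformed flat coordinates and the derived category of the plane}

For the category $D^b(\PP^2)$ the expected central charges are the deformed flat
coordinates of the Frobenius manifold itself. Fix $z\neq0$. These are the
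functions $p$ with
\begin{equation}\label{def}
d\xi=z\,\xi\,\CC,\qquad \xi=(\pal_\alpha p),\qquad \xi_0=zp .
\end{equation}
A basis of them defines a local biholomorphism $\Pi:\N\to\C^3$. Choose any
linear isomorphism $\C^3\simeq\Hom(K_0(\PP^2),\C)$.

\begin{theorem}
Let $\mathcal S$ be a union of connected components of $\Stab D^b(\PP^2)$. No
continuous map $\Psi:{\mathcal S}\to\N$ with $\Pi\circ\Psi=Z$ has dense image.
\end{theorem}

\begin{proof}
The system (\ref{def}) is regular on $\widehat M$. As in Proposition \ref{fold},
the map $\Pi$ is locally a double covering branched along the fold. Let
$\mathcal B$ be a small connected piece of the branch surface.

We claim that $\mathcal B$ does not lie in a linear hyperplane. Otherwise some
nonzero solution $p$ of (\ref{def}) vanishes on a piece of the fold. The fields
$e$ and $E$ are tangent to the fold. So $\xi=c\,(0,t_2,3)$ there, with $c\neq0$.
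Since $D=0$, formulae (\ref{D}) and (\ref{row}) show that $E\xi=z\,\xi\,\U$ is
proportional to $\xi$. Thus the ratio $\xi_1/\xi_2=t_2/3$ is constant along $E$.
This contradicts $Et_2=-t_2\neq0$.

Next, $\mathcal B$ has a point $Z_*$ such that the conjugate vector
$\overline{Z_*}$ is not tangent to $\mathcal B$ at $Z_*$. Indeed, let $l_Z$ be a
holomorphic nonvanishing conormal field. If $l_Z(\overline Z)$ vanished
identically on $\mathcal B$, then by polarization $l_Z(\overline{Z'})$ would
vanish for all $Z,Z'\in\mathcal B$. This is excluded by the claim.

It follows that for every $Z$ near $Z_*$ there is a small $\varepsilon\in\C$
with $Z+\varepsilon\overline Z\in\mathcal B$. Let $m\in\widehat M$ be close to
the point of the fold over $Z_*$, and put $Z=\Pi(m)$. The segment
\begin{equation}\label{seg}
Z+\theta\varepsilon\overline Z,\qquad 0\leq\theta\leq1,
\end{equation}
lifts to a path $\gamma$ from $m$ to the fold. Generic points $m$ of this kind
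represent an open subset of $\N$.

Suppose that one of them is $\Psi(\sigma)$. The segment (\ref{seg}) is produced
by a path in $GL_2^+(\R)$. So it also lifts to a path in $\mathcal S$ starting
at $\sigma$. Along this lift the holomorphic function $\tr\U\circ\Psi$ is
locally a function of the central charge. By analytic continuation along
$\gamma$, the function $\tr\U$ on $\widehat M$ factors holomorphically through
$\Pi$ near the end of $\gamma$. This is impossible, because on the fold
$\pal_r\Pi=0$ and $\pal_r\tr\U=\pal_rA/t_2\neq0$.
\end{proof}

\subsection{Canonical bundles of Fano manifolds near the large volume limit}

Let $Y$ be a Fano manifold of dimension $d\geq2$ with $b_2(Y)=1$. Assume that
the big quantum product on the even cohomology converges near $t=0$. Assume also
that quantum multiplication by $\rho=c_1(Y)$ has simple spectrum at $t=0$. Every
$\PP^d$ with $d\geq2$ satisfies these assumptions. In this generality we do not
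use the singularities of the potential. Their role is played by the
hyperbolicity of the configuration space.

Write $t=t_0+t_1+\dots+t_d$ with $t_k\in H^{2k}(Y)$. Recall the function
$J=\sum_{j\geq0}z^jJ_j(t)$ of \cite{gi}; our $z$ is the inverse of the parameter
used there. It satisfies $J_0=1$, $J_1=t$ and
$$
\pal_0J=zJ,\qquad \pal_\alpha\pal_\beta J=z\,(\pal_\alpha\cdot\pal_\beta)J,
\qquad EJ_{j,k}=(j-k)J_{j,k}+\rho J_{j-1,k-1},
$$
where $J_{j,k}$ is the component of $J_j$ in $H^{2k}$. Following
\cite[Section 4]{du04}, we apply the Laplace transform term by term and put
\begin{equation}\label{series}
W=\sum_{j,k}J_{j,k}\big|_{t_0=0}\;b_{k-j},\qquad
b_m=\frac{\Gamma(1-\rho)}{\Gamma(1+m-\rho)}\;t_0^{\,m-\rho}.
\end{equation}
The products here are cup products. The component of $W$ in $H^0$ equals $1$.
On the affine space of even classes $w$ with this property, define global
coordinates $a\in\C$ and $y=(y_2,\dots,y_d)$, $y_k\in H^{2k}$, by
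\begin{equation}\label{ay}
e^{a\rho}\,w=1+\sum_{k\geq2}\frac{e^{(k-1)a}}{(k-1)!}\;y_k .
\end{equation}
Then $w=1-a\rho+\dots$, so $a$ is an affine function.

\begin{lemma}\label{lv}
The series \eqref{series} converges for large $|t_0|$ and small
$t_1,\dots,t_d$, and it is the twisted period mapping. On the slice $t_1=0$ the
functions $(e^{-a},y)$ are holomorphic in $(t_0^{-1},t_2,\dots,t_d)$ near zero,
with
\begin{equation}\label{asym}
a=\log t_0+O(t_0^{-1}),\qquad y_k=t_k+O(t_0^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\pal_0b_m=b_{m-1}$ and $t_0\pal_0b_m=(m-\rho)b_m$. So the identities
for $J$ give, for the formal series,
$$
\pal_\alpha\pal_\beta W=\pal_0\,(\pal_\alpha\cdot\pal_\beta)W,\qquad EW=0 .
$$
For the gradient $\xi$ the first equation says $d\xi=\pal_0\xi\;\CC$. The second
then gives $\pal_0\xi\;\U=-\xi\,\nabla E$. Together they are (\ref{tw}).

Write $\U=t_0+\U'$ and $\xi=t_0^{-\rho}\sum_m\xi^{(m)}t_0^{-m}$. Then
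$$
(m+\rho)\,\xi^{(m)}+\xi^{(m)}\Lambda=-(m-1+\rho)\,\xi^{(m-1)}\,\U' .
$$
So the coefficients grow at most geometrically, locally uniformly in the other
variables. This proves convergence.

For $k\geq1$ the component of $t_0^{\rho}\,W$ in $H^{2k}$ is a Laurent series in
$t_0^{-1}$ of the form $t_0^{k-1}t_k/(k-1)!+O(t_0^{k-2})$. For $t_1=0$ this
gives (\ref{asym}). In particular $W$ is a local biholomorphism on the slice, so
its components span $\mathcal P$.
\end{proof}

By the inverse function theorem we obtain a holomorphic section $W^{-1}$, with
values in $\M$, over a domain
$$
{\mathcal R}=\{\re a>R,\ |y|<\varepsilon\}.
$$
This is the {\it large volume branch}.

Identify $\Aff$ with the space of normalized central charges of
${\mathcal D}_Y$. Of the mirror identification we use only the usual formula for
the charge of a curve: for some class $\beta$ in the lattice,
\begin{equation}\label{curve}
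Z(\beta)=i\kappa\,a+c,\qquad \kappa\in\R\setminus\{0\},\quad c\in\C .
\end{equation}
Let $G\subset GL_2^+(\R)$ be the stabilizer of $1\in\C$. It is simply connected,
so it acts on the normalized stability conditions.

\begin{theorem}\label{fano}
Let $\mathcal S$ be a $G$-invariant open set of normalized stability conditions
on ${\mathcal D}_Y$, for instance a connected component. Let
$\Psi:{\mathcal S}\to\M$ be continuous, with $W\circ\Psi=Z$. Then for large $L$
the image of $\Psi$ misses the open set
$$
W^{-1}\{w\ :\ \re a>L,\ \ |\im a|<1,\ \ |e^{a\rho}w-1|<1\},
$$
where $W^{-1}$ is the large volume branch. This set contains the points $t=t_0$
of the small quantum cohomology for all large real $t_0$.
\end{theorem}

\begin{proof}
At $t=0$ the homogeneity of $J$ gives $J_{j,k}=0$ for $k\geq j\geq1$. Hence
$e^{a\rho}W\to1$ along the points $t=t_0$, $t_0\to+\infty$. This proves the last
assertion.

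Suppose that $\Psi(\sigma)=W^{-1}(w^0)$, where $w^0$ satisfies the three
inequalities, and let $a_0=a(w^0)$. The central charges on the orbit $G\sigma$
are $\re Z+\zeta\im Z$ with $\im\zeta>0$. By (\ref{curve}), for large $L$ the
function $a$ identifies this orbit with the half-plane
$\re a>-\kappa^{-1}\im c$. The central charge on it is
$$
w(a)=w^0+(a-a_0)\,w',\qquad w'=\frac{i\kappa\,\im Z}{\im Z(\beta)}=-\rho+\dots .
$$
So $\Psi$ gives a holomorphic map $\psi$ from the half-plane to $\M$ with
$W(\psi(a))=w(a)$.

We first show that $\psi(a)=W^{-1}(w(a))$ on a large domain. Both $|w^0|$ and
$|w'|$ are $O(|a_0|^d)$, with constants independent of $L$ and $\sigma$. On the
ray $a_0+\R_{\geq0}$ formula (\ref{ay}) then gives
$|y|=O(|a|^{2d+1}e^{-\re a})$. So for large $L$ the image of this ray lies in
$\mathcal R$.

Now keep $\sigma$ fixed. By (\ref{ay}), along the orbit
$$
y_k=P_k(a)\,e^{-(k-1)a},\qquad \deg P_k\leq k,\qquad
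P_2(a)=-\tfrac12\,a^2\rho^2+O(a),
$$
where the $P_k$ are polynomials. Consider the domain
$$
{\mathcal G}=\{a\ :\ \re a>L'+2\log(1+|a|)\}.
$$
On it $|y_k|=O\bigl(e^{-L'}(1+|a|)^{2-k}\bigr)$. For large $L'$ this domain is
connected, it meets the ray, and on it $\re a>R$ and $|y|<\varepsilon/2$. By the
uniqueness of lifts, $\psi(a)=W^{-1}(w(a))$ on $\mathcal G$.

Put $a_m=2\log(2\pi m)+2\pi im$, and let $m\to\infty$ through the integers. For
$\re\zeta>L'$ the points $a_m+\zeta$ eventually lie in $\mathcal G$. At these
points
$$
e^{-a}\to0,\qquad y_2\to\tfrac12\,e^{-\zeta}\rho^2,\qquad y_k\to0\quad(k\geq3),
$$
locally uniformly in $\zeta$. By (\ref{asym}) the coordinates $t_2,\dots,t_d$ of
$\psi(a_m+\zeta)$ have the same limits as $y_2,\dots,y_d$.

The ratios $\chi_j=(u_j-u_0)/(u_1-u_0)$, $j\geq2$, are holomorphic on $\M$. They
omit the values $0$ and $1$, and they do not depend on $t_0$. The functions
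$\zeta\mapsto\chi_j(\psi(a_m+\zeta))$ are defined on half-planes that exhaust
$\C$. By the Schwarz lemma their derivatives, measured in the hyperbolic metric
of $\C\setminus\{0,1\}$, tend to zero. Hence their limits
$\chi_j(\frac12e^{-\zeta}\rho^2)$ are constant.

Thus all the $\chi_j$ are constant along the line $\C\rho^2$ near $t=0$. The
common kernel of the $d\chi_j$ is spanned by $e$ and $E$, which at $t=0$ are the
classes $1$ and $\rho$. But $\rho^2$ is a nonzero class in $H^4$, because $\rho$
is ample and $d\geq2$. This contradiction proves the theorem.
\end{proof}

{\bf Example 1.} For $Y=\PP^2$ the normalized geometric stability conditions
form a $G$-invariant open set. Bayer and Macr\`\i\ \cite{bm} show that the
periods of the small quantum cohomology near the large volume limit are central
charges of such stability conditions. By Theorem \ref{fano} this correspondence
does not extend to a map from the geometric stability conditions to $\M$
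compatible with the periods. So the mirror map fails to extend both from the
orbifold point and from the large volume limit.

\medskip
{\bf Remark 2.} Neither mechanism is present for $\PP^1$ or for the simple
singularities. Their potentials are entire, so there is no fold. They also have
no flat coordinate of negative degree, such as the coordinate along $\rho^2$
used in the last proof.

\end{document}
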